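# The countable lengths of Mal'cev's construction of free topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free topological group on a Tychonoff space $X$ can be obtained from the abstract free group by a transfinite iteration of quotient topologies. Mal'cev introduced this construction in 1957 and asked which ordinals occur as its length $\lambda(X)$. We answer the question for all ordinals up to and including $\omega_1$. The lengths in this range are exactly $0$, the successor ordinals, $\omega$ and $\omega_1$. Thus $\omega+1$ and $\omega\cdot2+1$ occur, but $\omega\cdot 2$ does not. More generally, no limit ordinal of countable cofinality other than $\omega$ occurs, and $\omega$ occurs only for $P$-spaces. We also show that the construction takes exactly $\omega_1$ steps for the space of rational numbers.

## 1 Introduction

A free topological algebra is an abstract free algebra with a suitable topology, and the difficulty lies in constructing that topology. Parker [Pa] showed that the difficulty disappears over a cartesian closed topological category. There one builds the structure on the term algebra by a countable induction and then takes a single quotient. The category of topological spaces is not cartesian closed, and in it the operations on this quotient need not be continuous. Mal'cev [Mal] repaired this by taking further quotients, transfinitely often.

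For groups, the construction runs as follows. Let $F(X)$ be the abstract free group on a Tychonoff space $X$, and let $\mathcal T_0$ be the quotient topology that it receives from the space of words. Let $\mathcal T_{\beta+1}$ be the quotient of $\mathcal T_\beta\times\mathcal T_\beta$ under $(g,h)\mapsto g^{-1}h$, and take intersections at limit ordinals. The chain becomes constant at the free group topology, and $\lambda(X)$ is the first stage at which it does so. Mal'cev's problem, as recorded by Pestov [Pe, §2], is to determine the values that $\lambda(X)$ can take.

Our main results are the following. A *$P$-space* is a space in which countable intersections of open sets are open.

**Theorem A.** *An ordinal $\alpha\le\omega_1$ equals $\lambda(X)$ for some Tychonoff space $X$ if and only if $\alpha$ is $0$, a successor ordinal, $\omega$ or $\omega_1$. The value $\omega_1$ is attained by $X=\mathbb Q$.*

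**Theorem B.** *Let $X$ be a Tychonoff space. If $\lambda(X)$ is a limit ordinal of countable cofinality, then $X$ is a $P$-space and $\lambda(X)=\omega$.*

Theorem B also excludes uncountable ordinals such as $\omega_1+\omega$ and $\omega_\omega$. We do not determine which other ordinals above $\omega_1$ occur.

Earlier work concerns the first stage of the chain. Graev [Gr] and Mack, Morris and Ordman [MMO] proved that $\lambda(X)=0$ for compact spaces and $k_\omega$-spaces. Fay, Ordman and Thomas [FOT] proved that $\lambda(\mathbb Q)>0$. Pestov [Pe] reports essentially these facts as the state of the problem, counting the $k_\omega$ case as $1$. Sipacheva and Solonkov [SS] discuss the difficulty of deciding even when $\lambda(X)=0$. Explicit descriptions of the final topology are surveyed in [Si], and Brazas [Br] studied the same iteration for quasitopological groups. We know of no published computation of a non-zero value of $\lambda$, and of no published restriction on its values.

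The proof of Theorem B uses countably many independent copies of an open subgroup of $F(X)$. Suppose that the chain first stabilizes at $\sup_k\alpha_k$. By placing the failure of stage $\alpha_k$ in the $k$-th copy, we force a strong tube lemma to hold in $F(X)$. Unless $X$ is a $P$-space, this tube lemma implies that $\lambda(X)=0$. The failure of tube lemmas is also behind the known pathologies of inductive limits of topological groups [Ya, TSH].

To realize successor ordinals, we first build a countable non-Tychonoff space in which points become indistinguishable after a prescribed number of steps. The count uses a variant of the Schreier families of [AA]. We then replace each point by a product of copies of $\omega_1$. As in the Tychonoff plank, this moves the failure of separation to infinity and leaves a Tychonoff space.

The paper is organized as follows. We collect the basic properties of the chain in §2 and prove Theorem B in §3. In §4 we realize the countable successor ordinals greater than $1$. In §5 we give examples of lengths $1$, $\omega$ and $\omega_1$, which completes the proof of Theorem A. In §6 we return to the results of [Pa].

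## 2 Background

In this section $X$ is any non-empty topological space. No separation axiom is assumed.

**2.1 (Spellings).** Let $M$ be the topological sum of one copy of $X^n$ for each $n\ge0$ and each $\varepsilon\in\{\pm1\}^n$. We call its points *spellings*. Define $q:M\to F(X)$ by $q(x_1,\dots,x_n)=x_1^{\varepsilon_1}\cdots x_n^{\varepsilon_n}$. The topology $\mathcal T_0$ is the quotient topology for $q$, and $\mathcal T_\beta$ is defined from it as in §1.

**2.2 (Mal'cev's chain).** We call the members of $\mathcal T_\beta$ *$\beta$-open*, and we write $\mathcal V_\beta=\mathcal V_\beta(X)$ for the family of $\beta$-open sets that contain $e$. By induction, the chain is decreasing, each $\mathcal T_\beta$ is invariant under translations and inversion, and
$$U\in\mathcal T_{\beta+1}\iff\text{for each } g\in U\text{ there is }V\in\mathcal V_\beta\text{ with }gVV\subseteq U. \tag{1}$$
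In particular, every member of $\mathcal V_{\beta+n}$ contains $V^{2^n}$ for some $V\in\mathcal V_\beta$.

Let $\mathcal T$ be the finest group topology for which $X\to F(X)$ is continuous. Then $\mathcal T\subseteq\mathcal T_\beta$ for all $\beta$, with equality exactly when $\mathcal T_\beta$ is a group topology. So $\lambda(X)\le\beta$ if and only if every member of $\mathcal V_\beta$ is a $\mathcal T$-neighbourhood of $e$. Topological terms that mention no stage refer to $\mathcal T$.

**2.3 (Two classical theorems).** If $X$ is Tychonoff, then $\mathcal T$ is Hausdorff [Mar]. If $X$ is locally compact, $\sigma$-compact and Hausdorff, then $\mathcal T_0=\mathcal T$ [Gr, MMO].

**Lemma 2.4.** *A continuous map $f:X\to Y$ induces a homomorphism $f_*:F(X)\to F(Y)$ that is continuous at every stage. If $f$ is an open surjection, then $f_*$ is open at every stage.*

*Proof.* Continuity at stage $0$ is clear. Suppose that $f$ is an open surjection and $V$ is $0$-open. The spellings of elements of $f_*V$ are the images of the spellings of elements of the $0$-open set $V\ker f_*$. They form an open set, because each $f^n$ is open. Both assertions pass to successor stages by (1), and to limit stages trivially. ∎

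**Lemma 2.5.** *Fix $\beta$ and $k\ge1$, and let $K=\bigcap_{V\in\mathcal V_\beta}V^k$. Then $K$ is a normal subgroup, and $V^kK=V^k$ for all $V\in\mathcal V_\beta$.*

*Proof.* Let $g=v_1\cdots v_k$ with $v_i\in V$, and put $h_i=v_{i+1}\cdots v_k$. Choose $W\in\mathcal V_\beta$ with $v_ih_iWh_i^{-1}\subseteq V$ for all $i$. For $w_1,\dots,w_k\in W$ we have
$$gw_1\cdots w_k=\prod_i v_ih_iw_ih_i^{-1}\in V^k.$$
Hence $V^kK=V^k$, and so $KK=K$. The set $K$ is clearly invariant under inversion and conjugation. ∎

Given subsets $K_1,K_2,\dots$ of $F(X)$, we write $[K_n]$ for the set of finite products of elements taken from distinct $K_n$, in any order. The following device is standard; see [RD] and [Pe, Theorem 2.5].

**Lemma 2.6.** *Let $\mathcal K$ be a downward directed family of sequences of symmetric subsets of $F(X)$ containing $e$. Suppose that the following hold for every $(K_n)\in\mathcal K$.*

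1. *There is $(K'_n)\in\mathcal K$ with $K'_n\subseteq K_{2n}\cap K_{2n+1}$ for all $n$.*
2. *For each $g\in F(X)$ there are $(K'_n)\in\mathcal K$ and $m\ge 0$ with $gK'_ng^{-1}\subseteq K_{n+m}$ for all $n$.*
3. *Each $x\in X$ has a neighbourhood $O$ such that $x^{-1}O$ lies in some $K_n$.*

*Then each $[K_n]$ is a neighbourhood of $e$.*

*Proof.* By the first two conditions, the symmetric sets $[K_n]$ form a neighbourhood base at $e$ for a group topology. By the third, that topology makes $X\to F(X)$ continuous. ∎

## 3 Limit ordinals of countable cofinality

Throughout this section $X$ is a Tychonoff space.

### 3.1 The case of $P$-spaces

**Proposition 3.1.1.** *If $X$ is a $P$-space, then $\lambda(X)\le\omega$.*

*Proof.* Finite products, sums and quotients of $P$-spaces are $P$-spaces, so $\mathcal T_0$ is closed under countable intersections. Given $U\in\mathcal V_\omega$, choose symmetric $V_n\in\mathcal V_0$ with $V_n^n\subseteq U$. Then $\bigcap_nV_n$ generates a $0$-open subgroup contained in $U$. The $0$-open subgroups form a base at $e$ for a group topology coarser than $\mathcal T_0$. Hence they are open. ∎

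### 3.2 Copies and tags

**3.2.1 (The subgroup $H$).** Fix $t\in X$, and let $H\subseteq F(X)$ be the open subgroup of words with exponent sum zero. Put $y_{k,x}=t^kxt^{-k-1}$ for $k\in\mathbb Z$ and $x\in X$. Then $y_{k,t}=e$, and the elements $y_{k,x}$ with $x\ne t$ generate $H$ freely.

On each summand of $M$ with exponent sum zero, $q$ has the form $(x_i)\mapsto\prod_i y_{k_i,x_i}^{\varepsilon_i}$, where the $k_i$ depend only on the summand. Conversely, every map of this form is continuous for $\mathcal T_0$.

Fix a bijection $\langle-,-\rangle:\mathbb Z\times\omega\to\mathbb Z$. For $j\in\omega$, define endomorphisms $\iota_j$ and $p_j$ of $H$ by
$$\iota_j(y_{k,x})=y_{\langle k,j\rangle,x},\qquad p_j(y_{\langle k,j\rangle,x})=y_{k,x},\qquad p_j(y_{\langle k,i\rangle,x})=e\quad(i\neq j).$$
They are continuous at stage $0$, and hence at every stage by (1). For each $g\in H$, all but finitely many $p_j(g)$ equal $e$.

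**Lemma 3.2.2.** *If $U_0,U_1,\ldots\subseteq H$ are $\beta$-open, then so is $\bigcap_jp_j^{-1}(U_j)$.*

*Proof.* On each summand of $M$ mapping into $H$, all but finitely many of the maps $p_jq$ are constant. This settles the case $\beta=0$. Now let the $U_j$ be $(\beta+1)$-open, and let $g$ lie in the intersection. Choose $V_j\in\mathcal V_\beta$ with $p_j(g)V_jV_j\subseteq U_j$. By induction, $V=\bigcap_jp_j^{-1}(V_j)$ is $\beta$-open, and $gVV$ lies in the intersection. Limit stages are immediate. ∎

Taking $\beta=\lambda(X)$ shows that the lemma also holds for $\mathcal T$.

Enumerate the summands of $M$ as $M_2,M_3,\dots$. For $s=(x_1,\dots,x_n)\in M_m$ and $z\in H$, put
$$\kappa(s)=\iota_0(y_{1,x_1}\cdots y_{n,x_n}),\qquad \tau(s,z)=\iota_1(z)\,\kappa(s)\,\iota_m(z)\,\kappa(s)^{-1}.$$
The map $\tau:M\times H\to H$ is continuous, and it satisfies $\tau(s,e)=e$ and $p_1\tau(s,z)=z$. We regard $\tau(s,z)$ as $z$ tagged with $s$. The next lemma says that the tag can be read off as long as $z$ stays away from $e$. The use of $\beta X$ in its proof goes back to [HMT].

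**Lemma 3.2.3.** *If a net $\tau(s_i,z_i)$ converges to $w\in H$ and $p_1(w)\ne e$, then $(s_i,z_i)$ has a convergent subnet.*

*Proof.* We have $z_i\to z:=p_1(w)$. Choose an open $U\ni e$ with $z\notin\overline U$, and let $J$ be the finite set $\{j:p_j(w)\ne e\}$. By Lemma 3.2.2, eventually $p_j\tau(s_i,z_i)\in U$ for all $j\notin J$. Also $z_i\notin U$ eventually. If $s_i\in M_m$, then $p_m\tau(s_i,z_i)=z_i$, so eventually $m\in J$.

Passing to a subnet, we may assume that all $s_i$ lie in one summand $M_m=X^n$ and converge to some $s=(x_1,\dots,x_n)\in(\beta X)^n$. The inclusion $F(X)\to F(\beta X)$ is continuous and $F(\beta X)$ is Hausdorff. Therefore
$$w=\iota_1(z)\kappa(s)\iota_m(z)\kappa(s)^{-1}\quad\text{in }F(\beta X),$$
where $\kappa(s)$ is given by the same formula as before. Since $z\neq e$, no cancellation occurs between the four factors as words in the generators $y_{k,x}$. So every $x_l\ne t$ appears in the reduced form of $w$. As $w\in F(X)$, we conclude that $s\in X^n$. ∎

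### 3.3 A tube lemma forced by countable cofinality

Consider the following condition.

> $(*)$ For every sequence $(D_k)$ of closed subsets of $H\times H$ that are disjoint from $H\times\{e\}$, there are neighbourhoods $W,W_0,W_1,\dots$ of $e$ such that $D_k\cap(W\times W_k)=\varnothing$ for all $k$.

**Proposition 3.3.1.** *If $\lambda(X)$ is a limit ordinal of countable cofinality, then $(*)$ holds.*

*Proof.* Let $\alpha_0<\alpha_1<\cdots$ have supremum $\lambda(X)$. Since $\mathcal T_{\alpha_k}\neq\mathcal T$ and $H$ is open, there is an $\alpha_k$-closed set $C_k\subseteq H$ with $e\in\overline{C_k}\setminus C_k$. Put
$$E_k=\{(d,\tau(s,z),q(s)):(d,z)\in D_k,\ q(s)\in C_k\}\subseteq H^3.$$

The set $E_k$ is closed. Indeed, suppose that a net in $E_k$ converges to $(d,w,u)$. Then $(d,p_1w)\in D_k$, so $p_1w\ne e$. By Lemma 3.2.3, a subnet of the spellings converges. Its limit lies in $q^{-1}(C_k)$, which is closed because $C_k$ is $0$-closed. Hence $(d,w,u)\in E_k$.

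It follows that the sets
$$C'_k=\{g\in H:(p_0g,\ p_{2k+1}g,\ p_{2k+2}g)\in E_k\}$$
are closed. None of them contains $e$.

Fix $m$. For $k\ge m$, the set $C_k$ is $\alpha_m$-closed and $C'_k\subseteq p_{2k+2}^{-1}(C_k)$. Given $g\in H$, intersect the sets $p_{2k+2}^{-1}(H\setminus C_k)$ over all $k\ge m$ with $p_{2k+2}(g)=e$. By Lemma 3.2.2, the result is an $\alpha_m$-open neighbourhood of $g$, and it meets only finitely many $C'_k$. Thus $C=\bigcup_kC'_k$ is $\alpha_m$-closed. This holds for every $m$, so $C$ is closed.

Choose an open $V\ni e$ in $H$ with $V^3\cap C=\varnothing$, and put $W=\iota_0^{-1}(V)$. For each $k$, choose a spelling $s_k$ with $q(s_k)\in C_k$ and $\iota_{2k+2}q(s_k)\in V$. Put
$$W_k=\{z:\iota_{2k+1}\tau(s_k,z)\in V\}.$$
If $(d,z)\in D_k\cap(W\times W_k)$, then
$$\iota_0(d)\cdot\iota_{2k+1}\tau(s_k,z)\cdot\iota_{2k+2}q(s_k)\in V^3\cap C'_k,$$
which is impossible. ∎

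### 3.4 The case where $X$ is not a $P$-space

In this subsection we assume that $X$ is not a $P$-space and that $(*)$ holds. We choose the base point $t$ so that some continuous $f_0:X\to[0,1]$ vanishes at $t$ but on no neighbourhood of $t$. Let $f:H\to[0,\infty)$ be the absolute value of the homomorphism $y_{k,x}\mapsto f_0(x)$. Then $f$ is continuous, $f(e)=0$, and $f$ takes a positive value on every neighbourhood of $e$.

An *exhaustion* is an increasing cover $X_1\subseteq X_2\subseteq\cdots$ of $X$ by sets that are all open for a single continuous pseudometric.

**Lemma 3.4.1.** *Let $D_j\subseteq X^{n_j}\times H$ $(j\in\omega)$ be closed sets disjoint from $X^{n_j}\times\{e\}$. There is an exhaustion $(X_k)$ such that, for all $j$ and $k$, some neighbourhood $W_{j,k}$ of $e$ satisfies $D_j\cap(X_k^{n_j}\times W_{j,k})=\varnothing$.*

*Proof.* First suppose that all $n_j$ equal the same $n$. Identify $X$ with the summand $M_m$ of positive one-letter spellings. By Lemma 3.2.3, the sets
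$$D_{j,k}=\Big\{\big(\iota_1\tau(x_1,v_1)\cdots\iota_n\tau(x_n,v_n),\,z\big):(x_1,\dots,x_n,z)\in D_j,\ f(v_i)\ge\tfrac1k\text{ for all }i\Big\}$$
are closed. They are disjoint from $H\times\{e\}$, so $(*)$ provides neighbourhoods $W$ and $W_{j,k}$. Choose a symmetric open $V\ni e$ with $\iota_1(V^4)\cdots\iota_n(V^4)\subseteq W$.

Let $A_k$ be the set of $x\in X$ for which some $v$ satisfies
$$f(v)\ge\tfrac1k,\qquad\iota_1(v)\in V,\qquad\kappa(x)\iota_m(v)\kappa(x)^{-1}\in V.$$
These sets increase and cover $X$. Choose a continuous pseudometric $d$ such that $d(x,x')<1$ implies $\kappa(x')\kappa(x)^{-1}\in V$, and put $X_k=\{x':d(x',A_k)<1\}$. Each $x'\in X_k$ has $\tau(x',v)\in V^4$ for some $v$ with $f(v)\ge1/k$. Hence $X_k^n\times W_{j,k}$ misses $D_j$.

In general, let $(X^{(n)}_k)_k$ be an exhaustion that works for the $D_j$ with $n_j=n$. The function $\ell_n(x)=\min\{k:x\in X_k^{(n)}\}$ is upper semicontinuous. So
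$$D'_n=\{(x,z):\ell_n(x)f(z)\ge1\}$$
is closed in $X\times H$, and it misses $X\times\{e\}$. Apply the first case to the sets $D'_n$ to obtain an exhaustion $(X_k)$. Every neighbourhood of $e$ contains some $z$ with $f(z)>0$, so each $\ell_n$ is bounded on each $X_k$. Thus each $X_k$ lies in some $X^{(n)}_{k'}$, and $(X_k)$ works for all the $D_j$. ∎

We extend a pseudometric on $X$ to $X^n$ by taking the maximum over the coordinates.

**Lemma 3.4.2.** *Let $D_j\subseteq X^{n_j}\times X^{n_j}$ $(j\in\omega)$ be closed sets disjoint from the diagonal. There are a continuous pseudometric $d$ and an exhaustion by $d$-open sets $X_k$ such that $d$ is bounded away from $0$ on each $D_j\cap(X_k^{n_j}\times X_k^{n_j})$.*

*Proof.* Put $z(s,s')=\prod_i\iota_i(y_{0,s_i}^{-1}y_{0,s'_i})$, which equals $e$ only if $s=s'$. Apply Lemma 3.4.1 to the graphs of $z$ over the sets $D_j$. Choose continuous pseudometrics $d_{j,k}$ such that $d_{j,k}(s,s')<1$ implies $z(s,s')\in W_{j,k}$. Let $d$ be a continuous pseudometric that uniformly dominates all the $d_{j,k}$ and the pseudometric of the exhaustion. A convergent weighted sum of their truncations will do. ∎

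**Proposition 3.4.3.** *If $X$ is not a $P$-space and $(*)$ holds, then $\lambda(X)=0$.*

*Proof.* First, each $X^n$ is normal. Indeed, apply Lemma 3.4.2 to $A\times B$, where $A$ and $B$ are disjoint closed subsets of $X^n$. Every point of $X^n$ lies in some $d$-open set $X_k^n$, so the $d$-closures of $A$ and $B$ are disjoint.

Let $U\in\mathcal V_0$. We construct $\varphi:F(X)\to[0,1]$ such that $\varphi q$ is continuous, $\varphi(e)=1$, and $\varphi=0$ outside $U$. Suppose that $\varphi$ has been defined on words of length less than $n$, and consider a summand $X^n$ of $M$. Its non-reduced spellings form a finite union of closed sets $\{x_i=x_{i+1}\}$, and $\varphi q$ is already defined and continuous on each of them. Extend it by $0$ to the closed set of spellings of elements outside $U$, and then to $X^n$ by Tietze's theorem. Since $q$ is injective on reduced spellings, this defines $\varphi$ on words of length $n$.

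Apply Lemma 3.4.2 to the sets $\{(s,s'):|\varphi q(s)-\varphi q(s')|\ge1/m\}$, for all summands and all $m$. We obtain $d$ and $(X_k)$ such that $\varphi q$ is uniformly $d$-continuous on the subset $X_k^n$ of each summand.

Let $B_k(\delta)$ consist of the elements $q(s)$ with the following property: $s\in X_k^n$ for some $n\le k$, and some $s'\in X_k^n$ in the same summand has $q(s')=e$ and $d(s,s')<\delta$. These sets are symmetric, contain $e$, and increase with $k$. If $g$ can be spelled with at most $m$ letters from $X_m$, then $gB_k(\delta)g^{-1}\subseteq B_{k+2m}(\delta)$. If $k\ge2$ and $x\in X_k$, then $x^{-1}y\in B_k(\delta)$ for all $y$ near $x$. By Lemma 2.6, the set $[B_k(\delta_k)]$ is therefore a neighbourhood of $e$ for every sequence of positive numbers $\delta_k$.

Choose $\delta_k$ so that $\varphi q$ changes by less than $2^{-k-1}$ between $\delta_k$-close spellings in the same summand that have at most $k^2$ letters, all from $X_k$. Consider a product of elements from distinct sets $B_i(\delta_i)$, with largest index $k$. It has a spelling with at most $k^2$ letters, all from $X_k$. Deleting the factor with index $k$ therefore changes $\varphi$ by less than $2^{-k-1}$. Deleting all the factors in turn shows that $\varphi>1/2$ on $[B_k(\delta_k)]$. So this neighbourhood of $e$ lies in $U$. ∎

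*Proof of Theorem B.* By Proposition 3.3.1, condition $(*)$ holds for every choice of base point. Since $\lambda(X)\neq0$, Proposition 3.4.3 shows that $X$ is a $P$-space. Proposition 3.1.1 then gives $\lambda(X)=\omega$. ∎

## 4 Countable successor ordinals

### 4.1 The auxiliary spaces $Z_\beta$

**4.1.1 (Schreier families).** For each countable limit ordinal $\gamma$, fix $\gamma_0<\gamma_1<\cdots$ with supremum $\gamma$. We define families $\mathcal S_\beta$ of finite subsets of $\omega$ for $\beta<\omega_1$.

- $\mathcal S_0$ consists of the sets with at most one element.
- $\mathcal S_{\beta+1}$ consists of the unions of two members of $\mathcal S_\beta$.
- For $\gamma$ a limit, $s\in\mathcal S_\gamma$ if there is $m$ such that $s\in\mathcal S_{\gamma_m}$ and all elements of $s$ are at least $m$.

Each $\mathcal S_\beta$ contains $\mathcal S_0$ and is closed under subsets.

There is an ordinal-valued function $o_\beta\le2^\beta$ on $\mathcal S_\beta$ (ordinal exponentiation) that strictly decreases whenever a new largest element is added to a set. Put $o_0(s)=1-|s|$. Let $o_{\beta+1}(s)$ be the largest natural sum $o_\beta(s_1)\oplus o_\beta(s_2)$ over the partitions of $s$ into two members of $\mathcal S_\beta$. The bound is preserved because $2^\beta$ has the form $\omega^\delta\cdot2^n$. At a limit, put $o_\gamma(\varnothing)=2^\gamma$. For $s\ne\varnothing$, let $o_\gamma(s)$ be the largest $o_{\gamma_m}(s)$ over the finitely many $m$ that witness $s\in\mathcal S_\gamma$.

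**4.1.2 (Nodes and contexts).** Fix $\beta<\omega_1$. We shall build a countable set $Z_\beta$ of *nodes*. Each node $v$ has a *height* $h(v)\in\omega$ and a *context* $c(v)$. The context is a finite set of pairs $(z,j)$, where $z$ is a node and $j\in\omega$, with at most one pair for each $z$. We require that
$$(z,j)\in c(v)\quad\Longrightarrow\quad c(z)\subseteq c(v),\quad h(z)<h(v),\quad j<h(v). \tag{2}$$
If $(z,j)\in c(v)$, we call $z$ an *ancestor* of $v$, and we call $(z,v)$ an *edge* with *label* $j$. Walks may traverse edges in either direction. We write $c(z,j)=c(z)\cup\{(z,j)\}$.

The sets
$$N_m(z)=\{z\}\cup\{v:(z,j)\in c(v)\text{ for some }j\ge m\}$$
are declared to be a neighbourhood base at $z$. By (2), this defines a topology in which they are open.

**4.1.3 (Bridges).** At stage $0$ there are two nodes $a$ and $b$, with empty context and height $0$. At stage $n+1$ we consider each ordered pair of distinct nodes $u,u'$ of stage at most $n$ that has not yet been considered. For each such pair, and all integers $p,p'>\max(h(u),h(u'))$, we add a set of new nodes
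$$B(c(u,p),\,c(u',p'),\,\varnothing),$$
called a *bridge*. Distinct bridges of this form are disjoint.

To define it, put $D=c(u)\cap c(u')$. For a finite set $s$ of integers greater than $p'$, put $J(s)=\max(s\cup\{p'\})$. Call $s$ *live* if $\{j\}\cup s\in\mathcal S_\beta$ for some $j\le p'$. We define bridges $B(\Gamma,\Gamma',s)$, together with their *left ends* and *right ends*, recursively.

- If $s$ is not live, the bridge is a single node with context $\Gamma\cup\Gamma'$. This node is both a left end and a right end.
- If $s$ is live, the bridge consists of a node $w$ with context $D$, its *centre*, together with disjoint bridges
$$B(\Gamma,\,c(w,k),\,s\cup\{k\})\quad\text{and}\quad B(c(w,k),\,\Gamma',\,s\cup\{k\})\qquad(k>J(s)).$$
Its left ends are those of the bridges of the first kind. Its right ends are those of the bridges of the second kind.

Heights are chosen to satisfy (2), and so that all nodes of $B(\Gamma,\Gamma',s)$ have height greater than $p$ and $J(s)$.

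If $s$ is not live, put $\operatorname{rk}(s)=0$. Otherwise, let $\operatorname{rk}(s)$ be the maximum of $o_\beta(\{j\}\cup s)+1$ over the $j\le p'$ that witness liveness. This rank strictly decreases in the recursion, so the recursion terminates. Moreover $\operatorname{rk}(\varnothing)\le2^\beta$. The empty set is live. So whenever $\Gamma\cup\Gamma'$ is formed, one of its two parts is $D\cup\{(w,k)\}$ for a centre $w$ not mentioned in the other, and the other contains $D$. Thus $\Gamma\cup\Gamma'$ is a context as required.

The following facts are immediate from the construction.

- The contexts of left ends contain $\Gamma$, and those of right ends contain $\Gamma'$. All contexts in the bridge contain $D$.
- No edge joins two different sub-bridges in the second clause. Within the bridge, the centre $w$ is joined exactly to the right ends of the sub-bridges of the first kind and the left ends of those of the second kind, with label $k$.
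- Let $v$ lie in $B(c(u,p),c(u',p'),\varnothing)$, and let $(z,j)\in c(v)\setminus D$ with $z$ outside this bridge. Then either $v$ is a left end and $(z,j)\in c(u,p)$, or $v$ is a right end and $(z,j)\in c(u',p')$.
- Every node is the ancestor in edges with arbitrarily large labels.

### 4.2 Separating two nodes

**Definition 4.2.1.** A *clique* is a sequence of edges $(z_1,v_1),\dots,(z_r,v_r)$ with labels $j_1<\dots<j_r$ such that
$$j_i<h(z_{i+1})\quad(i<r),\qquad j_r<h(v_i)\quad(i\le r).$$
A finite set of edges is *$\gamma$-admissible* if the set of labels of each clique in it belongs to $\mathcal S_\gamma$.

Subsequences of cliques are cliques.

**Lemma 4.2.2.** *No walk from $a$ to $b$ in $Z_\beta$ has a $\beta$-admissible set of edges.*

*Proof.* We begin with a claim.

*Claim.* Let a walk inside $B(\Gamma,\Gamma',s)$ lead from a left end $l$ to a right end $l'$. Then its edges include a possibly empty clique whose set $t$ of labels lies above $J(s)$ and satisfies
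$$s\cup t\text{ is not live},\qquad J(s\cup t)<\min(h(l),h(l')).$$

We prove this by induction on $\operatorname{rk}(s)$. If $s$ is not live, the empty clique works. Otherwise the walk visits the centre $w$. Before its first visit, it runs inside some $B(\Gamma,c(w,k),s\cup\{k\})$ from $l$ to a right end $l_1$. After its last visit, it runs inside some $B(c(w,k'),\Gamma',s\cup\{k'\})$ from a left end to $l'$. By induction, these two parts contain suitable cliques, with sets of labels $t_1$ and $t_2$. By symmetry we may assume that
$$J(s\cup\{k\}\cup t_1)\le J(s\cup\{k'\}\cup t_2).$$
The left-hand side is then less than each of $h(l)$, $h(l_1)$ and $h(l')$. All nodes of the first sub-bridge have height greater than $k$. So the edge $(w,l_1)$, followed by the first clique, is a clique with the required properties. This proves the claim.

Now suppose that an admissible walk from $a$ to $b$ exists. Choose one for which the largest stage $n$ of its nodes is least. Then $n\ge1$. Consider a maximal segment of the walk consisting of nodes of stage $n$. It lies in a single bridge $B(c(u,p),c(u',p'),\varnothing)$. It is entered by an edge $(z,l)$ with label $j$, and left by an edge $(z',l')$ with label $j'$.

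Suppose that $(z,j)$ and $(z',j')$ both lie in $c(u,p)$. Replace the segment by the single node $u$, omitting a step if $z=u$ or $z'=u$. Each new edge has the same ancestor and label as an old edge, and $h(u)$ is smaller than $h(l)$ and $h(l')$. So each clique in the new walk gives a clique with the same labels in the old walk, and the new walk is admissible. If both pairs lie in $c(u',p')$, we replace the segment by $u'$ in the same way.

In the remaining case, after reversing the walk if necessary, $(z,j)\notin c(u',p')$ and $(z',j')\notin c(u,p)$. Then $l$ is a left end, $l'$ is a right end, and $j'\le p'$. Take the clique given by the claim for $s=\varnothing$, and put the edge $(z',l')$ in front of it. The result is a clique with set of labels $\{j'\}\cup t$. This set is not in $\mathcal S_\beta$, because $t$ is not live. So this case cannot occur.

We can therefore remove all nodes of stage $n$, contradicting the choice of $n$. ∎

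**Proposition 4.2.3.** *There is $U\in\mathcal V_\beta(Z_\beta)$ with $a^{-1}b\notin U$.*

*Proof.* Let $\pi$ be the homomorphism $v\mapsto\{v\}$ from $F(Z_\beta)$ to the group of finite sets of nodes under symmetric difference. For a finite set $E$ of edges, let $\partial E$ be the sum of the sets $\{z,v\}$ over $(z,v)\in E$. Let $U(\gamma,m)$ consist of the $g$ such that $\pi(g)=\partial E$ for some $\gamma$-admissible $E$ with all labels at least $m$. We show by induction that $U(\gamma,m)$ is $\gamma$-open.

Let $g$ and $E$ be as in the definition, and let $m'\ge m$ exceed the heights of all nodes occurring in $E$. If all labels of $E'$ are at least $m'$, then each clique in $E\cup E'$ lies in $E$ or in $E'$. Indeed, a clique that contains an edge of $E$ has all its labels below $m'$.

Let $\gamma=0$. Given a spelling of $g$, take $m'$ also larger than the heights of its letters. Moving each letter $z$ within $N_{m'}(z)$ changes $\pi(g)$ by some $\partial E'$. The edges of $E'$ have labels at least $m'$ and ancestors of height less than $m'$. So $E'$ contains no clique of length two, and the new word remains in $U(0,m)$.

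A clique in a union of two sets of edges splits into two cliques. Hence, for $g\in U(\gamma+1,m)$,
$$g\,U(\gamma,m')\,U(\gamma,m')\subseteq U(\gamma+1,m).$$
For $\gamma$ a limit and $g\in U(\gamma,m)$, we have $g\,U(\gamma_k,m')\subseteq U(\gamma,m)$ whenever also $m'\ge k$. This completes the induction.

If $\partial E=\{a,b\}$, then $E$ contains a walk from $a$ to $b$. So Lemma 4.2.2 shows that $U=U(\beta,0)$ omits $a^{-1}b$. ∎

### 4.3 Joining two nodes

**Definition 4.3.1.** We define *$\theta$-thick* subsets of a free group $F(Z)$ by recursion on the ordinal $\theta$. A set $S$ is $\theta$-thick if, for all $g\in S$ and $\eta<\theta$, there are an $\eta$-thick set $S'\ni e$ and $V\in\mathcal V_0$ with $gS'V\subseteq S$.

Every set is $0$-thick, and $\theta$-thickness implies $\eta$-thickness for $\eta<\theta$. The class of $\theta$-thick sets is closed under unions, left translations and conjugations. It is therefore closed under right translations too.

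**Lemma 4.3.2.** *If $S_i$ is $\theta_i$-thick for $i=1,2$, then $S_1S_2$ is $(\theta_1+\theta_2)$-thick. Every $\gamma$-open set is $2^\gamma$-thick.*

*Proof.* We use induction on $\theta_2$. If $\theta_2=0$, note that $S_1S_2$ is a union of translates of $S_1$. Otherwise, let $g_i\in S_i$ and $\eta<\theta_1+\theta_2$. Choose $\eta_2<\theta_2$ with $\eta\le\theta_1+\eta_2$. Choose an $\eta_2$-thick $S_2'\ni e$ and $V\in\mathcal V_0$ with $g_2S_2'V\subseteq S_2$. Then
$$S'=(g_2^{-1}g_1^{-1}S_1g_2)\,S_2'$$
is $\eta$-thick, contains $e$, and satisfies $g_1g_2S'V\subseteq S_1S_2$.

For the second assertion, $0$-open sets are $1$-thick, as one sees by taking $S'=\{e\}$. The successor step follows from (1) and the first assertion. The limit step is immediate. ∎

**Proposition 4.3.3.** *Let $\beta=\gamma+1$, and let $u\neq u'$ be nodes of $Z_\beta$. Put $D=c(u)\cap c(u')$, and let $Z^D$ be the subspace $\{v:D\subseteq c(v)\}$. Then $u^{-1}u'\in V^3$ for every $V\in\mathcal V_\gamma(Z^D)$.*

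*Proof.* All bridges for the pair $u,u'$ lie in $Z^D$. We prove the following claim by induction on $\operatorname{rk}(s)$.

*Claim.* Let $S\ni e$ be $\operatorname{rk}(s)$-thick, and let $\varepsilon=\pm1$. Then $B(\Gamma,\Gamma',s)$ has a left end $l$ and a right end $l'$ with $l^{-\varepsilon}l'^{\,\varepsilon}\in S$. The same holds with left and right interchanged.

By symmetry it suffices to prove the first statement, using both statements for smaller ranks. If $s$ is not live, take $l=l'$. Otherwise $\operatorname{rk}(s)=\eta+1$ for some $\eta$. Let $w$ be the centre.

Choose an $\eta$-thick $S'\ni e$ and $V\in\mathcal V_0$ with $S'V\subseteq S$. Choose $k>J(s)$ so large that $v^{-\varepsilon}w^\varepsilon\in V$ for all $v\in N_k(w)$. By induction, $B(\Gamma,c(w,k),s\cup\{k\})$ has a left end $l$ and a right end $v$ with $l^{-\varepsilon}v^\varepsilon\in S'$. Since $v\in N_k(w)$, we obtain
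$$g:=l^{-\varepsilon}w^\varepsilon\in S.$$

Repeat this argument on the right-hand side of the bridge, with the sign $-\varepsilon$ and the $(\eta+1)$-thick set $w^\varepsilon g^{-1}Sw^{-\varepsilon}$, which contains $e$. It yields a right end $l'$ with
$$l'^{\,\varepsilon}w^{-\varepsilon}\in w^\varepsilon g^{-1}Sw^{-\varepsilon}.$$
Then $l^{-\varepsilon}l'^{\,\varepsilon}=gw^{-\varepsilon}l'^{\,\varepsilon}\in S$. This proves the claim.

Now let $V\in\mathcal V_\gamma(Z^D)$. Since $V$ is $0$-open, we can choose $p$ and $p'$ so large that $(l^{-1}l')^{-1}u^{-1}u'\in V$ for all $l\in N_p(u)$ and $l'\in N_{p'}(u')$. By Lemma 4.3.2, $V^2$ is $2^\beta$-thick. The claim, applied to $B(c(u,p),c(u',p'),\varnothing)$, gives such $l$ and $l'$ with $l^{-1}l'\in V^2$. Hence $u^{-1}u'\in V^3$. ∎

### 4.4 Passing to Tychonoff spaces

Let $Z$ be one of the spaces $Z_\beta$, or a topological sum of countably many of them. Let $A(v)$ consist of the node $v$ and its ancestors. We give $\omega_1$ its order topology.

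**4.4.1 (The space $X_Z$).** Let $X_Z$ be the set of pairs $(v,x)$ with $v\in Z$ and $x\in\omega_1^{A(v)}$. For $O\subseteq\omega_1^{A(v)}$ compact and open, $m\in\omega$ and $\sigma<\omega_1$, put
$$\langle v,O,m,\sigma\rangle=\{(v',x'):v'\in N_m(v),\ \ x'|_{A(v)}\in O,\ \ x'(z)>\sigma\text{ for all }z\in A(v')\setminus A(v)\}.$$
The sets of this form with $x\in O$ are declared to be a neighbourhood base at $(v,x)$. By (2) they are open, and the resulting topology is $T_1$.

They are also closed. Let $(u,y)$ lie outside $\langle v,O,m,\sigma\rangle$. If $v\in A(u)$, then the condition that fails at $(u,y)$ fails on a neighbourhood of it. If $v\notin A(u)$, take a basic neighbourhood of $(u,y)$ whose threshold exceeds all coordinates of points of $O$. A point $(u',y')$ of that neighbourhood either has $v\notin A(u')$, or has $y'(v)$ above the threshold. In both cases it lies outside $\langle v,O,m,\sigma\rangle$.

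Thus $X_Z$ is zero-dimensional and Tychonoff. The projection $X_Z\to Z$ is continuous, and its fibres carry their product topologies. In particular, $X_Z$ is not a $P$-space.

**Lemma 4.4.2.** *Let $K$ be sequentially compact. Let $C\subseteq\omega_1^n\times\omega_1^n\times K$ be a closed set containing no point of the form $(x,x,y)$. Then, for all sufficiently large $\rho<\omega_1$, the set $C$ contains no point $(x,x',y)$ such that $\min(x_i,\rho)=\min(x'_i,\rho)$ for all $i$.*

*Proof.* Otherwise we can choose $\rho_1<\rho_2<\cdots$ and a point of $C$ that violates the conclusion for $\rho_k$, with all its $\omega_1$-coordinates below $\rho_{k+1}$. For the $k$-th point and each $i$, either $x_i=x_i'$ or both lie in $[\rho_k,\rho_{k+1})$. So a convergent subsequence has a limit of the form $(x,x,y)$, which is a contradiction. ∎

**4.4.3 (Truncation).** Let $\rho<\omega_1$ be a successor ordinal. Let $Y$ be the set of pairs $(v,x)$ with $x\in[0,\rho]^{A(v)}$, and define
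$$r:X_Z\to Y,\qquad r(v,x)=(v,\min(x,\rho)).$$
We topologize $Y$ as follows. A basic neighbourhood of $(v,x)$ consists of the pairs $(v',x')$ such that $v'\in N_m(v)$, the restriction $x'|_{A(v)}$ lies in a given open neighbourhood of $x$, and $x'=\rho$ outside $A(v)$. Then $r$ is a continuous open surjection.

The *trace* of $(v,x)\in Y$ is the set
$$\{(z,j,x(z)):(z,j)\in c(v)\cup\{(v,\infty)\},\ x(z)<\rho\}.$$
Write $y\sim y'$ if $y$ and $y'$ lie over the same summand of $Z$ and have the same trace. Let $R$ be the kernel of $F(Y)\to F(Y/{\sim})$.

**Lemma 4.4.4.**

1. *For each $V\in\mathcal V_0(X_Z)$, we have $\ker r_*\subseteq V$ for all sufficiently large $\rho$.*
2. *If $y\sim y'$ lie over a summand $Z_{\gamma+1}$, then $y^{-1}y'\in V^3$ for all $V\in\mathcal V_\gamma(Y)$.*
3. *For each $V\in\mathcal V_0(Y)$, the set $VR$ is a neighbourhood of $e$.*

*Proof.* (1) Fix a pattern of signs and a tuple of nodes. The spellings with these data form a finite power of $\omega_1$. Apply Lemma 4.4.2 to the closed set $\{(s,s'):q(s)q(s')^{-1}\notin V\}$. There are only countably many choices of data, so every sufficiently large $\rho$ works for all of them. Regard $Y$ as a subset of $X_Z$. If $q(s)\in\ker r_*$, then $q(rs)=e$, and so $q(s)=q(s)q(rs)^{-1}\in V$.

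(2) Let $y=(u,x)$ and $y'=(u',x')$ be distinct. Then $u\ne u'$, so their common trace has no entry with label $\infty$. Hence the pairs $(z,j)$ occurring in the trace belong to $D=c(u)\cap c(u')$. Define $Z^D\to Y$ by $v\mapsto(v,x^v)$, where $x^v$ agrees with $x$ at the nodes occurring in the trace and equals $\rho$ elsewhere. This map is continuous, and it sends $u$ to $y$ and $u'$ to $y'$. Now apply Proposition 4.3.3 and Lemma 2.4.

(3) For each node $v$ and each $j$ for which it is possible, choose a node $v_j$ with $(v,j)\in c(v_j)$. Let $C_v$ be the set consisting of $v$ and the $v_j$, topologized as a sequence converging to $v$. The space
$$P=\bigoplus_{v\in Z}[0,\rho]^{A(v)}\times C_v$$
is locally compact, $\sigma$-compact and Hausdorff. Send $(x,v')\in[0,\rho]^{A(v)}\times C_v$ to $(v',x')$, where $x'$ extends $x$ by the value $\rho$. This defines a continuous surjection $P\to Y$.

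Give $F(Y/{\sim})$ the quotient group topology from $F(P)$. Every point in a basic neighbourhood of $(v,x)\in Y$ is equivalent to the image of a point in the corresponding neighbourhood of $(x,v)\in P$. To see this, replace its node by the node $v_j$ that has the same label at $v$, unless that node is $v$ itself. Consequently $Y\to F(Y/{\sim})$ is continuous, and so is $F(Y)\to F(Y/{\sim})$.

The preimage of $V$ in $F(P)$ is $0$-open, and hence open by 2.3. So its image in $F(Y/{\sim})$ is open. The preimage of this image in $F(Y)$ is an open set that contains $e$ and lies in $VR$. ∎

**Theorem 4.4.5.** *Let $\gamma$ be a countable ordinal.*

1. *If $Z=Z_{\gamma+1}$, then $\lambda(X_Z)=\gamma+2$.*
2. *If $\gamma$ is a limit ordinal and $Z=\bigoplus_mZ_{\gamma_m+1}$, then $\lambda(X_Z)=\gamma+1$.*

*Proof.* (1) Let $U\in\mathcal V_{\gamma+2}(X_Z)$. Choose $V\in\mathcal V_\gamma$ with $V^4\subseteq U$, and choose $\rho$ with $\ker r_*\subseteq V$. By Lemma 2.4, $V'=r_*V$ lies in $\mathcal V_\gamma(Y)$. The group $R$ is the normal closure of the elements $y^{-1}y'$ with $y\sim y'$. So Lemmas 4.4.4(2) and 2.5 give $V'R\subseteq V'^{\,3}$. Hence
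$$r_*^{-1}(V'R)\subseteq V^3\ker r_*\subseteq U.$$
By Lemma 4.4.4(3), the left-hand side is a neighbourhood of $e$. Thus $\lambda(X_Z)\le\gamma+2$.

The points $r(a,\rho)$ and $r(b,\rho)$ both have empty trace. The argument just given therefore shows that every neighbourhood of $e$ contains $(a,\rho)^{-1}(b,\rho)$ for some $\rho$. On the other hand, pull back the set from Proposition 4.2.3 along $X_Z\to Z$. This gives a member of $\mathcal V_{\gamma+1}(X_Z)$ that contains none of these elements. Thus $\lambda(X_Z)>\gamma+1$.

(2) Every member of $\mathcal V_\gamma(Y)$ contains the cube of a member of $\mathcal V_{\gamma_m}(Y)$, for each $m$. By Lemma 4.4.4(2), it therefore contains all the elements $y^{-1}y'$ with $y\sim y'$. Lemma 2.5 with $k=1$ now gives $V'R=V'$ for all $V'\in\mathcal V_\gamma(Y)$.

Given $U\in\mathcal V_{\gamma+1}(X_Z)$, choose $V\in\mathcal V_\gamma$ with $V^2\subseteq U$ and $\rho$ with $\ker r_*\subseteq V$. Then $U$ contains the neighbourhood $r_*^{-1}((r_*V)R)=V\ker r_*$. Thus $\lambda(X_Z)\le\gamma+1$.

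For each $m$, map $X_Z$ continuously to $Z_{\gamma_m+1}$ by projecting the $m$-th summand and sending the others to $a$. The argument in (1) shows that $\lambda(X_Z)>\gamma_m+1$. Hence $\lambda(X_Z)\ge\gamma$. Since $X_Z$ is not a $P$-space, Theorem B excludes equality. ∎

## 5 Examples of lengths $1$, $\omega$ and $\omega_1$

**Example 5.1 (Length $1$).** *The space $X=\omega_1\times(\omega_1+1)$ has $\lambda(X)=1$.*

For $\rho<\omega_1$, the map $r(\xi,\eta)=(\min(\xi,\rho),\eta)$ retracts $X$ onto the compact space $L=[0,\rho]\times(\omega_1+1)$. Let $V\in\mathcal V_0$. As in the proof of Lemma 4.4.4(1), now using Lemma 4.4.2 with $K$ a finite power of $\omega_1+1$, we have $\ker r_*\subseteq V$ for large $\rho$. By 2.3, the set $V\cap F(L)$ is open in $F(L)$. Its preimage under $r_*$ is a neighbourhood of $e$ contained in $VV$. Hence $\lambda(X)\le1$.

Let $A=\{(\xi,\xi):\xi<\omega_1\}$ and $B=\omega_1\times\{\omega_1\}$. These are disjoint closed sets, and we put $C=A^{-1}B$. On each summand of $M$, the set $q^{-1}(C)$ is a finite union of closed sets, one for each way of cancelling all but two letters. So $C$ is $0$-closed, and it omits $e$.

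Let $W\ni e$ be open, and take $\rho$ with $\ker r_*\subseteq W$. For large $\xi$,
$$(\xi,\xi)^{-1}(\xi,\omega_1)=(\xi,\xi)^{-1}(\rho,\xi)\cdot(\rho,\xi)^{-1}(\rho,\omega_1)\cdot(\rho,\omega_1)^{-1}(\xi,\omega_1)\in W^3.$$
Thus $e\in\overline C$, and $\lambda(X)>0$.

**Example 5.2 (Length $\omega$).** *Let $L=\omega_1\cup\{\infty\}$, where the points of $\omega_1$ are isolated and the neighbourhoods of $\infty$ are co-countable. Let $X$ be the product of $L$ with the discrete space $\omega_2$. Then $\lambda(X)=\omega$.*

Since $X$ is a $P$-space, we have $\lambda(X)\le\omega$. Call the isolated points $(t,\xi)\in\omega_2\times\omega_1$ *atoms*. Let $\pi$ be the homomorphism from $F(X)$ to the group of finite sets of atoms that sends each atom to its singleton and each $(t,\infty)$ to $\varnothing$.

Fix injections $e_t:t\to\omega_1$ for $t<\omega_2$. For $s<t$, say that $(s,\xi)$ and $(t,\eta)$ *conflict* if $\xi,\eta\le e_t(s)$. Let $U_k$ consist of the $g$ such that $\pi(g)$ does not contain $k+1$ pairwise conflicting atoms.

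The set $U_1$ is $0$-open. Indeed, near a given spelling only letters $(t,\infty)$ move, and there are finitely many values of $t$ involved. The new atoms can be confined so near $\infty$ that they conflict with no other letter.

Let $g\in U_{2k}$, and let $E$ consist of $\pi(g)$ and all atoms that conflict with a member of $\pi(g)$. Then $E$ meets each copy of $L$ in a countable set, so $N=\{g':\pi(g')\cap E=\varnothing\}$ is an open subgroup. Moreover
$$g\,(U_k\cap N)(U_k\cap N)\subseteq U_{2k}.$$
By induction, $U_{2^n}\in\mathcal V_n$ for all $n$.

It remains to show that no $U_k$ is a neighbourhood of $e$. Let $W\ni e$ be open. For each $t$, the set $W$ contains $(t,\infty)^{-1}(t,\xi)$ for some $\xi$. A single $\xi$ works for all $t$ in some set $T$ of size $\omega_2$. Choose subsets $T_0<\dots<T_k$ of $T$, each of size $\omega_1$. Each $e_t$ takes values below $\xi$ only countably often. So we can choose $t_k\in T_k,\dots,t_0\in T_0$, in that order, with $e_{t_j}(t_i)\ge\xi$ for all $i<j$. The atoms $(t_i,\xi)$ conflict pairwise, and hence $W^{k+1}\not\subseteq U_k$.

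**Theorem 5.3.** $\lambda(\mathbb Q)=\omega_1$.

*Proof.* *Lower bound.* Let $\gamma$ be countable, and put $Z=Z_{\gamma+1}$. We present $Z$ as an open image of $\mathbb Q$, in the manner of Ponomarev [Po].

Let $Q$ be the set of finite non-empty sequences of nodes in which each term is an ancestor of the next. A basic neighbourhood of a sequence consists of that sequence and all its extensions whose first new edge has label at least $m$. These sets are clopen, and $Q$ is countable, first countable, $T_1$ and without isolated points. By Sierpiński's theorem, $Q$ is homeomorphic to $\mathbb Q$. The map $f:Q\to Z$ that takes a sequence to its last term is a continuous open surjection.

Let $U\in\mathcal V_{\gamma+1}(Z)$ be given by Proposition 4.2.3. If $\lambda(Q)\le\gamma+1$, then $f_*^{-1}(U)$ contains $V^3$ for some open $V\ni e$. By Lemma 2.4, $f_*V\in\mathcal V_\gamma(Z)$. Proposition 4.3.3 then gives $a^{-1}b\in(f_*V)^3\subseteq U$, a contradiction. Hence $\lambda(\mathbb Q)\ge\omega_1$.

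*Upper bound.* The group $F(\mathbb Q)$ is countable. Since $M$ is countable and first countable, the symmetric members of $\mathcal V_0$ form a Borel subset $\mathcal B$ of $2^{F(\mathbb Q)}$. For $U\ni e$, let $\mathbb T(U)$ be the tree of finite sequences $(V_1,\dots,V_n)$ in $\mathcal B$ with $[V_1,\dots,V_n]\subseteq U$. This tree is Borel. A well-founded analytic relation on a standard Borel space has countable rank [Ke, Theorem 31.1]. So $\mathbb T(U)$ either has an infinite branch or has countable rank.

If $U\in\mathcal V_{\beta+2}$, choose a symmetric $V\in\mathcal V_\beta$ with $V^3\subseteq U$. For $(V_1,\dots,V_n)\in\mathbb T(V)$ we then have $(V,V_1,\dots,V_n)\in\mathbb T(U)$. By induction on $\theta$, if $U\in\mathcal V_{2\cdot\theta}$, then $\mathbb T(U)$ has an infinite branch or has rank at least $\theta$.

Therefore $\mathbb T(U)$ has an infinite branch $(V_n)$ whenever $U\in\mathcal V_{\omega_1}$. By Lemma 2.6, applied to the family of all sequences in $\mathcal B$, the subset $[V_n]$ of $U$ is a neighbourhood of $e$. ∎

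*Proof of Theorem A.* Theorem B excludes the countable limit ordinals other than $\omega$. The value $0$ is attained by compact Hausdorff spaces, by 2.3. The values $1$, $\omega$ and $\omega_1$ are attained by Examples 5.1 and 5.2 and Theorem 5.3. Every other countable successor ordinal has the form $\gamma+2$, or the form $\gamma+1$ with $\gamma$ a limit. These are attained by Theorem 4.4.5. ∎

## 6 The connection with free algebras over cartesian closed categories

Let $\Sigma$ be the signature of groups. The free topological $\Sigma$-algebra on $X$ is a sum of powers of $X$, one for each shape of term. The quotient topology that it induces on $F(X)$ is $\mathcal T_0$. Over a cartesian closed topological category, the corresponding quotient is already the free algebra of the theory [Pa, Theorem 4.4.8]. So $\lambda(X)$ measures the failure of that theorem for topological spaces.

Theorem 5.3 shows that no countable iteration of Mal'cev's correction repairs the failure, even for a finitely presented single-sorted theory and a countable metric space of generators. Theorem B shows more. If $X$ is not a $P$-space and the first quotient is not the free topology, then taking the limit of a countable sequence of unfinished stages never finishes the construction.

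Two parts of Mal'cev's problem remain open here. We do not know which uncountable successor ordinals are lengths, or which ordinals of uncountable cofinality above $\omega_1$ are lengths. The first cases are $\omega_1+1$ and $\omega_1\cdot2$.
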